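\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\frako}{\mathfrak{o}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimtrg}{dim.trg}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\trc}{tr.c}

\begin{document}

\title{Monotonicity and descent for topological transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

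\begin{abstract}
The topological transcendence degree of an extension of complete nonarchimedean fields counts the elements needed to generate it, up to algebraic extension and completion. It underlies the notion of dimension used in the \'etale cohomology of diamonds, but in positive residue characteristic it lacks some of the expected formal properties; for example, it is not additive in towers. We show that it nonetheless cannot increase on passage to a subextension, which answers a question of Scholze and Temkin. We also show that it is preserved by a suitably chosen base change. As a result, the dimension $\dimtrg$ of a morphism of v-stacks can be computed v-locally on the target; this removes the finiteness hypothesis from v-descent for cohomological smoothness.
\end{abstract}

\maketitle

By an \emph{analytic field} we will always mean a field which is complete for a real-valued nonarchimedean absolute value; extensions of analytic fields are understood to be isometric. (The trivial absolute value is allowed, and until \S\ref{sec:diamonds} the characteristic is arbitrary.) For an extension $E/K$ of analytic fields, we write $\gen(E/K)$ for the least cardinality of a subset $S$ of $E$ such that $E$ lies in the completed algebraic closure of $K(S)$.

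For algebraically closed fields, this is the topological transcendence degree $\trc(E/K)$ from which Scholze, following Huber \cite[\S 1.8]{huber}, builds the dimension $\dimtrg$ of a morphism of diamonds \cite[\S 21]{scholze}. Local finiteness of $\dimtrg$ is a standing hypothesis in his construction of the functors $Rf_!$ and $Rf^!$, and hence in their applications by Fargues--Scholze \cite{fargues-scholze}. The invariant itself has been studied systematically by Temkin \cite{temkin}, but two basic questions about it have remained open. The first, raised in \cite[Question~21.4]{scholze} and \cite[\S 2.2]{temkin}, is whether it is monotonic; it was not even known that a subextension of an extension of finite degree has finite degree, and for this reason \cite{scholze} works with a modified invariant. The second is whether finiteness of $\dimtrg$ can be checked v-locally on the target; for lack of an answer, it appears as a separate hypothesis in the descent theorem for cohomological smoothness \cite[Proposition~23.15]{scholze}.

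We answer both questions affirmatively. We show that $\gen(E/K) \leq \gen(L/K)$ for every tower of analytic fields $K \subseteq E \subseteq L$ (Theorem~\ref{T:monotone}), and that after any extension of the base field, some compositum has the same degree as the original extension (Theorem~\ref{T:base change}). We deduce that $\dimtrg$ is unchanged by pullback along a v-cover (Theorem~\ref{T:descent}), so that the extra hypothesis in the descent of cohomological smoothness may be dropped (Corollary~\ref{C:smooth}).

We also compare $\dimtrg$ with Krull dimension. When $\dimtrg$ is finite, it is the largest Krull dimension of a geometric fiber (Theorem~\ref{T:krull}); without finiteness this fails (Example~\ref{exa:long chain}).

\section{Subextensions}
\label{sec:subextensions}

For abstract fields, monotonicity of the transcendence degree is a formal consequence of the exchange property of algebraic closure. The exchange property fails for completed algebraic closure: by a theorem of Matignon--Reversat \cite[Th\'eor\`eme~2]{matignon-reversat} (see also \cite{kedlaya-temkin}), the completed algebraic closure of $\FF_p((t))$ admits a continuous endomorphism which is not surjective. Temkin \cite[\S 3.2]{temkin} showed that an independent set is still no larger than a generating set. This gives $\gen(E/K) \leq \gen(L/K)$ provided that the left side is already known to be finite. In residue characteristic $0$, he also obtained a full description of the degree in terms of completed differentials \cite[\S 4.2]{temkin}.

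What is missing in general is a way to produce generators of a subfield. We first produce countably many, and then compress these into the right finite number.

\begin{hypothesis}
In \S\ref{sec:subextensions}, all fields are subfields of a fixed algebraically closed analytic field $\Omega$, and $K$ denotes an analytic subfield. None of the notions below is affected by enlarging $\Omega$.
\end{hypothesis}

\begin{defn}
For $S \subseteq \Omega$, let $\cl(S)$ be the smallest closed, algebraically closed subfield of $\Omega$ containing $S$; we write $\cl(K, S)$ for $\cl(K \cup S)$, and so on. Since the completion of an algebraically closed field is algebraically closed, $\cl(S)$ is the closure of the set of elements which are algebraic over the subfield generated by $S$. In particular, each element of $\cl(S)$ lies in $\cl(S_0)$ for some countable subset $S_0$ of $S$.

A subset $S$ of an analytic extension $E$ of $K$ \emph{generates} $E/K$ if $E \subseteq \cl(K,S)$. Thus $\gen(E/K)$ is the least cardinality of a generating set; it is denoted $\mathrm{Top.tr.deg}(E/K)$ in \cite{temkin}. A finite family $y_1,\dots,y_n$ is \emph{independent} over $K$ if for each $i$ we have $y_i \notin \cl(K, \{y_h: h \neq i\})$.

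For a polynomial $P$, define the polynomials $P^{[j]}$ by the identity $P(X+U) = \sum_j P^{[j]}(X) U^j$. We use the same notation in several variables, with $j$ a multi-index.
\end{defn}

The theory of Newton polygons converts the condition $e \notin \cl(F)$ into a family of estimates on linear operators. This is what will allow us to move the condition from one base field to another.

\begin{lemma} \label{L:newton}
Let $e$ be an element of $\Omega$.
\begin{enumerate}
\item[(a)]
Let $F$ be a subfield of $\Omega$ and put $r := \dist(e, \cl(F))$. Then for all $P \in F[X]$ and $j \geq 0$,
\[
|P^{[j]}(e)|\, r^j \leq |P(e)|.
\]
\item[(b)]
Let $B$ be a subring of $\Omega$. Suppose that there exist $r>0$ and $c \geq 1$ such that $|P^{[j]}(e)|\, r^j \leq c\, |P(e)|$ for all $P \in B[X]$ and $j \geq 0$. Then $e \notin \cl(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), we may assume that $r>0$ and $P \neq 0$. Write $P(e+U) = a \prod_i (U + e - \alpha_i)$ with $\alpha_i \in \cl(F)$. Since $|e - \alpha_i| \geq r$, the Gauss norm of radius $r$ of this polynomial equals $|a| \prod_i |e - \alpha_i| = |P(e)|$. This is the claim.

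In (b), let $\alpha$ be algebraic over $\Frac B$, and choose a nonzero $P \in B[X]$ with $P(\alpha) = 0$. We have $P(e) \neq 0$, as otherwise all of the $P^{[j]}(e)$ would vanish. If $|\alpha - e| < r/c$, then in the sum $P(\alpha) = \sum_j P^{[j]}(e) (\alpha-e)^j$ the term $j=0$ is strictly larger than all of the others, which is absurd. Hence $\dist(e, \cl(B)) \geq r/c$.
\end{proof}

The next lemma is due to Temkin \cite[\S\S 3.1--3.2]{temkin}; we include the short proof.

\begin{lemma} \label{L:temkin}
Let $y = (y_1,\dots,y_n)$ be independent over $K$, and let $r_i > 0$ be the distance from $y_i$ to $\cl(K, \{y_h: h \neq i\})$.
\begin{enumerate}
\item[(a)]
Suppose that $y' \in \Omega^n$ satisfies $|y'_i - y_i| < r_i$ for all $i$. Then $|P(y') - P(y)| < |P(y)|$ for every nonzero $P \in K[X_1,\dots,X_n]$. In particular, $y'_1,\dots,y'_n$ are algebraically independent over $K$.
\item[(b)]
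If $y_1,\dots,y_n \in \cl(K,S)$, then $n \leq \#S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Lemma~\ref{L:newton}(a) in each variable in turn, we obtain
\[
|P^{[j]}(y)|\, r_1^{j_1} \cdots r_n^{j_n} \leq |P(y)|
\]
for every multi-index $j$. This forces $P(y) \neq 0$, and (a) follows by expanding $P(y')$ around $y$. To obtain (b), apply (a) with $y'_1,\dots,y'_n$ chosen to be algebraic over $K(S)$.
\end{proof}

\begin{defn} \label{D:orthogonal}
For $c \geq 1$, we say that $b_1,\dots,b_m \in \Omega$ are \emph{$c$-orthogonal} over a subfield $E$ if
\[
\max_i |a_i b_i| \leq c\, |a_1 b_1 + \cdots + a_m b_m| \qquad (a_1,\dots,a_m \in E).
\]
If $E$ is complete, then every $E$-subspace of $\Omega$ of finite dimension $m$ has a $2$-orthogonal basis \cite[\S 2.6.2]{bgr}. (Choose the $b_i$ successively so that $|b_i|$ is at most $2^{1/m}$ times the distance from $b_i$ to the span of $b_1,\dots,b_{i-1}$. This is possible because that span is complete, hence closed.)
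\end{defn}

\begin{lemma} \label{L:disjoint}
Let $F \subseteq E$ be subfields of $\Omega$, let $B$ be an $F$-subalgebra of $\Omega$, and fix $c \geq 1$. Suppose that each finite subset of $B$ lies in the $F$-span of some finite family in $\Omega$ which is $c$-orthogonal over $E$. Then $E \cap \cl(B) \subseteq \cl(F)$.
\end{lemma}
\begin{proof}
Take $e \in E$ with $r := \dist(e, \cl(F)) > 0$. Given $P \in B[X]$, apply the hypothesis to its coefficients in order to write $P = \sum_i b_i P_i$, where $P_i \in F[X]$ and the $b_i$ are $c$-orthogonal over $E$. By Lemma~\ref{L:newton}(a) and the fact that $P_i(e) \in E$,
\[
|P^{[j]}(e)|\, r^j \leq \max_i |b_i|\, |P_i^{[j]}(e)|\, r^j \leq \max_i |b_i P_i(e)| \leq c\, |P(e)|.
\]
By Lemma~\ref{L:newton}(b), $e \notin \cl(B)$.
\end{proof}

\begin{prop} \label{P:countable}
Let $E$ be an analytic field with $K \subseteq E \subseteq \cl(K,S)$ for some subset $S$ of $\Omega$. Then $\gen(E/K) \leq \max\{\#S, \aleph_0\}$.
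\end{prop}
\begin{proof}
For each finite set $\Sigma$ of monomials in the elements of $S$, choose a basis $b_\Sigma$ of the $E$-span of $\Sigma$ which is $2$-orthogonal over $E$, and expand each member of $\Sigma$ in this basis. Let $T \subseteq E$ be the set of all coefficients which occur as $\Sigma$ varies; then $\#T \leq \max\{\#S, \aleph_0\}$.

Put $F := K(T)$ and $B := F[S]$. Any finite subset of $B$ lies in the $F$-span of some $\Sigma$, and hence in the $F$-span of $b_\Sigma$. We may thus apply Lemma~\ref{L:disjoint}; as $E \subseteq \cl(B)$, it yields $E \subseteq \cl(F)$. That is, $T$ generates $E/K$.
\end{proof}

\begin{remark}
The idea that a point of a Berkovich space is controlled by countably many elements of the base field is not new. It is the main tool of Poineau's paper \cite{poineau}, and in the language of continuous logic it is the local character of independence in the theory of algebraically closed metric valued fields, which Ben Yaacov showed to be stable \cite{ben-yaacov-model}. Proposition~\ref{P:countable} applies this idea to the point over $E$ defined by $S$.
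\end{remark}

To reduce the number of generators, we use the following substitute for the exchange property.

\begin{lemma} \label{L:absorb}
Let $E/K$ be an extension in which no family of $n+1$ elements is independent over $K$. For any $y \in E^n$ and $u \in E$, there exists $y' \in E^n$, either equal to $y$ or obtained from $y$ by adding $u$ to one coordinate, such that $\cl(K,y')$ contains $y_1,\dots,y_n$ and $u$.
\end{lemma}
\begin{proof}
Put $w := u + y_1 + \cdots + y_n$; then the family $y_1,\dots,y_n,w$ is not independent. If $w \in \cl(K,y)$, take $y' := y$. Otherwise, there is an index $i$ for which $y_i \in \cl(K, w, \{y_h: h \neq i\})$. Form $y'$ by adding $u$ to $y_i$. Since $w = y'_1 + \cdots + y'_n$, the field $\cl(K,y')$ contains $w$; it therefore contains $y_i$, and also $u = y'_i - y_i$.
\end{proof}

\begin{prop} \label{P:baire}
Let $E/K$ be an extension of analytic fields with $\gen(E/K) \leq \aleph_0$, in which no family of $n+1$ elements is independent over $K$. Then $\gen(E/K) \leq n$. If the absolute value of $E$ is nontrivial, then the generating $n$-tuples form a dense $G_\delta$ subset of $E^n$.
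\end{prop}
\begin{proof}
If the absolute value of $E$ is trivial, then for $S \subseteq E$ the field $\cl(K,S)$ is the algebraic closure of $K(S)$, and we may use a transcendence basis. Assume from now on that it is nontrivial. For $z \in E$ and $\epsilon > 0$, put
\[
U(z,\epsilon) := \{y \in E^n: \dist(z, \cl(K,y)) < \epsilon\}.
\]

We first check that $U(z,\epsilon)$ is open. Given a point $y$ of this set, choose $w$ algebraic over $K(y)$ with $|z-w| < \epsilon$. Choose $P \in K[Y_1,\dots,Y_n,X]$ such that $P(y,X)$ is nonzero and vanishes at $X = w$. Taking derivatives in $X$ only, we have $P^{[j]}(y,w) \neq 0$ for some $j \geq 1$. For all $y'$ in some neighborhood of $y$, we then have
\[
|P(y',w)| < |P^{[j]}(y',w)|\, \epsilon^j.
\]
By Lemma~\ref{L:newton}(a), this implies $\dist(w, \cl(K,y')) < \epsilon$, and so $y' \in U(z,\epsilon)$.

We next check that $U(z,\epsilon)$ is dense. Given $y \in E^n$ and $\delta>0$, choose $\pi \in E^\times$ with $|\pi| < \delta$ and $|\pi z| < \delta$. Apply Lemma~\ref{L:absorb} to $y$ and $\pi$ to obtain $y'$, and then to $y'$ and $\pi z$ to obtain $y''$. We have $|y''_i - y_i| < \delta$ for all $i$, and $\cl(K,y'')$ contains both $\pi$ and $\pi z$. It thus contains $z$, so $y'' \in U(z,\epsilon)$.

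Now let $S$ be a countable generating set of $E/K$. The set of generating $n$-tuples is the intersection of the sets $U(z,1/m)$ over all $z \in S$ and all positive integers $m$. Since $E^n$ is a complete metric space, Baire's theorem shows that this intersection is dense, and in particular nonempty.
\end{proof}

\begin{theorem} \label{T:monotone}
For any tower of analytic fields $K \subseteq K' \subseteq E \subseteq L$, we have
\[
\gen(E/K') \leq \gen(L/K).
\]
In particular, every closed, algebraically closed subfield of $\cl(K, x_1,\dots,x_n)$ containing $K$ has the form $\cl(K,y_1,\dots,y_n)$.
\end{theorem}
\begin{proof}
A generating set of $E/K$ also generates $E/K'$, so we may assume that $K' = K$. Let $S$ be a generating set of $L/K$ of least cardinality. If $S$ is infinite, the claim is Proposition~\ref{P:countable}. If $\#S = n$ is finite, then $\gen(E/K) \leq \aleph_0$ by Proposition~\ref{P:countable}, while by Lemma~\ref{L:temkin}(b) no $n+1$ elements of $E$ are independent over $K$. We conclude by Proposition~\ref{P:baire}.
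\end{proof}

\begin{cor} \label{C:closure}
For any extension $E/K$ of analytic fields, $\gen(E/K) = \gen(\cl(E)/\cl(K))$.
\end{cor}
\begin{proof}
We have $\gen(E/K) \leq \gen(\cl(E)/K)$ by Theorem~\ref{T:monotone}, and the relations $\gen(\cl(E)/K) = \gen(\cl(E)/\cl(K)) \leq \gen(E/K)$ are immediate from the definition.
\end{proof}

\begin{remark}
There is no strict version of Theorem~\ref{T:monotone}: by the theorem of Matignon--Reversat, a proper inclusion $E \subset L$ of algebraically closed analytic fields can have $\gen(E/K) = \gen(L/K) = 1$. Also, the countability hypothesis in Proposition~\ref{P:baire} is needed, as Temkin \cite[\S 5]{temkin} has constructed extensions of infinite degree in which no two elements are independent. Theorem~\ref{T:monotone} shows that such an extension never embeds into one of finite degree.
\end{remark}

\section{Base change}
\label{sec:base change}

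Enlarging the base field cannot raise the degree of an extension (compare \cite[Lemma~21.3]{scholze}), but it can certainly lower it. We next show that there is always one way to perform the base change in which nothing is lost. The candidate comes from work of Poineau \cite{poineau} and Ben Yaacov \cite{ben-yaacov-tensor} on tensor products of valued fields.

\begin{defn}
Let $E$ and $L$ be analytic extensions of an analytic field $K$. A \emph{compositum} of $E$ and $L$ over $K$ is an analytic extension $M$ of $K$, equipped with $K$-embeddings of $E$ and $L$ whose images generate a dense subfield. Any generating set of $E/K$ then generates $M/L$, so
\begin{equation} \label{eq:easy}
\gen(M/L) \leq \gen(E/K).
\end{equation}
This may be strict, as one sees by taking $E = L = M$.

The \emph{tensor product seminorm} of $x \in E \otimes_K L$ is the infimum of $\max_i |a_i|\,|b_i|$ over all expressions $x = \sum_i a_i \otimes b_i$.
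\end{defn}

\begin{prop}[Poineau, Ben Yaacov] \label{P:multiplicative}
If $K$ is algebraically closed, then for any analytic extensions $E,L$ of $K$, the tensor product seminorm on $E \otimes_K L$ is a multiplicative norm.
\end{prop}
\begin{proof}
See \cite[Corollaire~3.14]{poineau} or \cite{ben-yaacov-tensor}.
\end{proof}

\begin{defn}
For $K$ algebraically closed, the \emph{free compositum} of $E$ and $L$ over $K$ is the completion of $\Frac(E \otimes_K L)$ for the absolute value given by Proposition~\ref{P:multiplicative}. We apply the notation of \S\ref{sec:subextensions} to it by taking $\Omega$ to be its completed algebraic closure.
\end{defn}

\begin{lemma} \label{L:free}
Suppose that $K$ is algebraically closed. In the free compositum of $E$ and $L$ over $K$, we have the following.
\begin{enumerate}
\item[(a)]
If $b_1,\dots,b_m \in L$ are $2$-orthogonal over $K$, then they are $4$-orthogonal over $E$.
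\item[(b)]
For every subset $S$ of $E$, we have $E \cap \cl(L,S) \subseteq \cl(K,S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a standard property of the tensor product seminorm; we recall the argument. Suppose that $\sum_i a_i \otimes b_i = \sum_h a'_h \otimes b'_h$ in $E \otimes_K L$. Let $W \subseteq E$ be the $K$-span of the $a_i$ and $a'_h$. Choose a basis $e_1,\dots,e_s$ of $W$ which is $2$-orthogonal over $K$, and let $\lambda_k: W \to K$ be the coordinate functionals; thus $|\lambda_k(a)|\,|e_k| \leq 2|a|$ for $a \in W$. Applying $\lambda_k \otimes 1$ gives $\sum_i \lambda_k(a_i) b_i = \sum_h \lambda_k(a'_h) b'_h$, so for all $i$ and $k$,
\[
|\lambda_k(a_i)|\,|e_k|\,|b_i| \leq 2\, |e_k| \Bigl| \sum_h \lambda_k(a'_h) b'_h \Bigr| \leq 4 \max_h |a'_h|\,|b'_h|.
\]
Since $|a_i| \leq \max_k |\lambda_k(a_i)|\,|e_k|$, the same bound holds for $|a_i|\,|b_i|$. Taking the infimum over all expressions $\sum_h a'_h \otimes b'_h$ proves (a).

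For (b), put $F := K(S)$ and let $B$ be the $F$-span of $L$, which is an $F$-algebra. Any finite subset of $B$ lies in the $F$-span of a finite-dimensional $K$-subspace of $L$. This subspace has a basis which is $2$-orthogonal over $K$, and hence $4$-orthogonal over $E$ by (a). We may thus apply Lemma~\ref{L:disjoint}.
\end{proof}

\begin{theorem} \label{T:base change}
For any analytic extensions $E,L$ of an analytic field $K$, there exists a compositum $M$ of $E$ and $L$ over $K$ such that
\[
\gen(M/L) = \gen(E/K).
\]
If $K$ is algebraically closed, the free compositum has this property.
\end{theorem}
\begin{proof}
Suppose first that $K$ is algebraically closed, and let $M$ be the free compositum. Let $T$ be a generating set of $M/L$ of least cardinality; by \eqref{eq:easy}, we need only check that $\gen(E/K) \leq \#T$. Each element of $T$ lies in $\cl(L,S_0)$ for some countable subset $S_0$ of $E$. The union $S$ of these subsets has cardinality at most $\max\{\#T,\aleph_0\}$ and satisfies $E \subseteq \cl(L,S)$, so by Lemma~\ref{L:free}(b) it generates $E/K$. This settles the case where $T$ is infinite.

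If $\#T = n$ is finite, we have shown that $\gen(E/K) \leq \aleph_0$. By Lemma~\ref{L:free}(b) again, any family in $E$ which is independent over $K$ remains independent over $L$, and so has at most $n$ members by Lemma~\ref{L:temkin}(b). Proposition~\ref{P:baire} now yields $\gen(E/K) \leq n$.

For general $K$, choose completed algebraic closures $K_1, E_1, L_1$ of $K,E,L$, together with $K$-embeddings of $K_1$ into $E_1$ and $L_1$. Let $M_1$ be the free compositum of $E_1$ and $L_1$ over $K_1$, and let $M$ be the closure in $M_1$ of the subfield generated by $E$ and $L$. Then $\cl(M) = \cl(M_1)$, so by Corollary~\ref{C:closure} and the previous case,
\[
\gen(M/L) = \gen(M_1/L_1) = \gen(E_1/K_1) = \gen(E/K). \qedhere
\]
\end{proof}

\section{Dimensions of diamonds}
\label{sec:diamonds}

We now translate the preceding results into statements about diamonds. We use the terminology of \cite{scholze}, starting with a review of the relevant definitions from \cite[\S\S 21--22]{scholze}.

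\begin{hypothesis}
In \S\ref{sec:diamonds}, fix a prime $p$; all v-stacks are defined on perfectoid spaces of characteristic $p$. The letters $C,E,L$ denote algebraically closed analytic fields of characteristic $p$ with nontrivial absolute value. (A continuous homomorphism between two such fields becomes isometric after rescaling one of the absolute values, which we do without comment.) We write $\frako_C$ for the valuation ring of $C$, $\kappa_C$ for its residue field, and $\Spa C$ for $\Spa(C,\frako_C)$.
\end{hypothesis}

\begin{defn} \label{D:dimtrg}
For an extension $E/C$, let $\trc(E/C)$ be the least transcendence degree over $C$ of a dense subfield of $E$ containing $C$. This equals $\gen(E/C)$ if we record all infinite cardinals as $\infty$, as we do from now on. The modified invariant $\widetilde{\trc}(E/C)$ of \cite[\S 21]{scholze} is the minimum of $\trc(L/C)$ over all extensions $L$ of $E$. By Theorem~\ref{T:monotone},
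\[
\widetilde{\trc}(E/C) = \trc(E/C) = \gen(E/C),
\]
so we need not distinguish among these.

Let $f: X \to Y$ be a morphism of v-stacks which is representable in diamonds. A \emph{geometric fiber} of $f$ is a diamond of the form $X_C := X \times_Y \Spa C$ for some morphism $\Spa C \to Y$. Then $\dimtrg f$ is the supremum of $\trc(E/C)$ over all geometric fibers $X_C$ and all quasi-pro-\'etale morphisms $\Spa E \to X_C$. (The definition in \cite{scholze} also allows valuation rings of higher rank. This gives the same supremum, because $\Spa E \to \Spa(E,E^+)$ is pro-\'etale.)

If $f$ is representable in locally spatial diamonds, we say that $f$ has \emph{locally finite} $\dimtrg$ if for every spatial diamond $S$ over $Y$ and every quasicompact open subspace $U$ of $X \times_Y S$, we have $\dimtrg(U \to S) < \infty$.
\end{defn}

\begin{lemma} \label{L:points}
Let $X$ be a diamond over $\Spa C$, let $\Spa E \to X$ be quasi-pro-\'etale, and let $L$ be an extension of $C$. Let $N$ be the completed algebraic closure of a compositum of $E$ and $L$ over $C$, and let $N^+$ be an open and bounded valuation ring of $N$ containing $\frako_E$ and $\frako_L$. Then the induced morphism $\Spa(N,N^+) \to X_L$ is quasi-pro-\'etale.
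\end{lemma}
\begin{proof}
The morphism factors through the affinoid perfectoid space $Z := \Spa E \times_{\Spa C} \Spa L$, which is quasi-pro-\'etale over $X_L$ by base change. Let $z \in Z$ be the image of the closed point. The completed residue field of $z$ is a closed subfield of $N$ containing $E$ and $L$, so its completed algebraic closure is $N$. Consequently, $\Spa(N,N^+)$ is the limit of the affinoid \'etale neighborhoods of a geometric point above $z$, and so is pro-\'etale over $Z$.
\end{proof}

\begin{theorem} \label{T:descent}
Let $f: X \to Y$ be a morphism of v-stacks which is representable in diamonds, let $Y' \to Y$ be a surjective morphism of v-stacks, and let $f': X \times_Y Y' \to Y'$ be the pullback of $f$.
\begin{enumerate}
\item[(a)]
We have $\dimtrg f' = \dimtrg f$.
\item[(b)]
Suppose that $f$ is representable in locally spatial diamonds. Then $f$ has locally finite $\dimtrg$ if and only if $f'$ does.
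\end{enumerate}
\end{theorem}
\begin{proof}
Every geometric fiber of $f'$ is a geometric fiber of $f$, so $\dimtrg f' \leq \dimtrg f$. For the reverse inequality, take a geometric fiber $X_C$ of $f$ and a quasi-pro-\'etale morphism $\Spa E \to X_C$. The morphism $\Spa C \to Y$ lifts to $Y'$ on some v-cover of $\Spa C$; by choosing a point of rank $1$ of this cover, we obtain an extension $L$ of $C$ for which $X_L$ is a geometric fiber of $f'$. Let $N$ be the completed algebraic closure of the free compositum of $E$ and $L$ over $C$. By Lemma~\ref{L:points}, $\Spa N \to X_L$ is quasi-pro-\'etale. By Theorem~\ref{T:base change} and Corollary~\ref{C:closure},
\[
\dimtrg f' \geq \trc(N/L) = \trc(E/C).
\]
This proves (a).

In (b), the condition on $f$ evidently implies the condition on $f'$. Conversely, assume the latter, and let $S$ and $U$ be as in Definition~\ref{D:dimtrg}. Since $S$ is quasicompact, there is a surjection $S' \to S$ from an affinoid perfectoid space such that $S' \to Y$ lifts to $Y'$. Since $S$ is quasiseparated, $U' := U \times_S S'$ is a quasicompact open subspace of $X \times_Y S'$, and so $\dimtrg(U' \to S')$ is finite. By (a), it equals $\dimtrg(U \to S)$.
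\end{proof}

\begin{cor} \label{C:smooth}
Let $\ell \neq p$ be a prime. Let $f: X \to Y$ be a separated morphism of small v-stacks which is representable in locally spatial diamonds. If the pullback $f'$ of $f$ along some surjective morphism of small v-stacks is $\ell$-cohomologically smooth, then so is $f$.
\end{cor}
\begin{proof}
Under the additional hypothesis that $f$ has locally finite $\dimtrg$, this is \cite[Proposition~23.15]{scholze}. The morphism $f'$ has locally finite $\dimtrg$, as this is part of the definition of $\ell$-cohomological smoothness; so the additional hypothesis holds by Theorem~\ref{T:descent}(b).
\end{proof}

We turn to the comparison with Krull dimension. For $X$ a locally spatial diamond, let $\dim X$ be the supremum of the lengths of chains of specializations in $|X|$. The fact that Krull dimension is bounded above by $\dimtrg$ goes back to Huber and Scholze (see \cite[Lemma~21.6]{scholze}); our point is that the bound is attained over a large enough base field.

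\begin{lemma} \label{L:chain}
Let $X$ be a locally spatial diamond, and let $S = \Spa(E,E^+) \to X$ be a quasi-pro-\'etale morphism, where $E^+$ is a valuation ring of finite rank. Let $x \in |X|$ be the image of the closed point. Then $|S|$ maps bijectively onto the set of generalizations of $x$.
\end{lemma}
\begin{proof}
The map is surjective because morphisms of locally spatial diamonds are generalizing \cite[\S 11]{scholze}. If $s_1,s_2 \in |S|$ have the same image, then some point of $S \times_X S$ lies over both of them. Since $S$ is strictly totally disconnected, $S \times_X S$ is a perfectoid space which is pro-\'etale over $S$ via either projection. Pro-\'etale morphisms preserve the ranks of points, so $s_1$ and $s_2$ have the same rank. As $E^+$ has finite rank, this forces $s_1 = s_2$.
\end{proof}

\begin{theorem} \label{T:krull}
Let $f: X \to Y$ be a morphism of v-stacks which is representable in locally spatial diamonds, with $X$ nonempty and $\dimtrg f < \infty$. Then $\dimtrg f$ is the maximum of $\dim X_C$ over all geometric fibers $X_C$ of $f$.
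\end{theorem}
\begin{proof}
Put $n := \dimtrg f$. Any point $x$ of a geometric fiber $X_C$ is the image of the closed point under some quasi-pro-\'etale morphism $\Spa(E,E^+) \to X_C$. Since $\trc(E/C) \leq n$, the extension $\kappa_E/\kappa_C$ has transcendence degree at most $n$. The ring $E^+$ is the preimage of a valuation ring of $\kappa_E$ containing $\kappa_C$, so its rank is at most $n+1$. By Lemma~\ref{L:chain}, $x$ has at most $n+1$ generalizations; hence $\dim X_C \leq n$.

Now choose a geometric fiber $X_C$ and a quasi-pro-\'etale morphism $\Spa E \to X_C$ with $\trc(E/C) = n$; we will show that $\dim X_E \geq n$. Let $y_1,\dots,y_n$ generate $E/C$. These elements are independent over $C$, as otherwise one of them could be omitted. Define $r_1,\dots,r_n$ as in Lemma~\ref{L:temkin}, and choose $\pi \in C^\times$ with $|\pi| < r_i$ for all $i$. Let $N$ be a completed algebraic closure of $E(T_1,\dots,T_n)$ for the Gauss norm. By Lemma~\ref{L:temkin}(a), the substitution $y_i \mapsto y_i + \pi T_i$ defines an isometric $C$-embedding $\iota: C(y_1,\dots,y_n) \to N$ such that
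\begin{equation} \label{eq:close}
|\iota(h) - h| < |h| \qquad (h \in C(y_1,\dots,y_n)^\times).
\end{equation}
Since $E$ is a completed algebraic closure of $C(y_1,\dots,y_n)$, we may extend $\iota$ to an isometric embedding $E \to N$. By \eqref{eq:close}, the induced map $\kappa_E \to \kappa_N$ carries the residue field of $C(y_1,\dots,y_n)$ into the subfield $\kappa_E$ of $\kappa_N$; as this subfield is algebraically closed, it contains the whole image.

The extension $\kappa_N/\kappa_E$ has transcendence degree $n$, so $\kappa_N$ has a valuation ring of rank $n$ containing $\kappa_E$. Its preimage $N^+$ in $\frako_N$ has rank $n+1$ and contains both $\iota(\frako_E)$ and $\frako_E$. Moreover, $T_i = (\iota(y_i) - y_i)/\pi$, so $N$ is the completed algebraic closure of a compositum of $\iota(E)$ and $E$ over $C$. Lemma~\ref{L:points} thus provides a quasi-pro-\'etale morphism $\Spa(N,N^+) \to X_E$, and by Lemma~\ref{L:chain} its image is a chain of specializations of length $n$.
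\end{proof}

\begin{remark}
In Theorem~\ref{T:krull}, it is not enough to take one geometric fiber above each point of $Y$; that is, Theorem~\ref{T:descent}(a) has no analogue for Krull dimension. For instance, if $\trc(E/C) = 1$, then $\Spa E$ consists of a single point, whereas the preceding proof shows that $\Spa E \times_{\Spa C} \Spa E$ has dimension $1$.
\end{remark}

One might hope to remove the finiteness hypothesis from Theorem~\ref{T:krull}, and so to obtain a purely topological definition of $\dimtrg$. This is ruled out by extensions of the kind found by Temkin \cite[\S 5]{temkin}. We construct one from the theorem of Matignon--Reversat, as he does, and then use Theorem~\ref{T:base change} to place it over an arbitrary $C$.

\begin{example} \label{exa:long chain}
Give $\FF_p$ the trivial absolute value, and let $\mathcal{C}$ be the class of algebraically closed, nontrivially valued analytic extensions $F$ of $\FF_p$ with $\gen(F/\FF_p) = 1$. If $y$ generates such a field, then the completion of $\FF_p(y)$ is a local field; so up to rescaling, $F$ is the completed algebraic closure of $\FF_p((t))$. By the theorem of Matignon--Reversat, every member of $\mathcal{C}$ is therefore a proper subfield of another member.

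The completed union of a countable chain in $\mathcal{C}$ again belongs to $\mathcal{C}$. Indeed, it is countably generated, and any two of its elements can be approximated arbitrarily well by two elements which are algebraically dependent over $\FF_p$. By Lemma~\ref{L:temkin}(a), no two of its elements are independent, so Proposition~\ref{P:baire} applies. We may thus build a strictly increasing chain $(F_\alpha)_{\alpha < \omega_1}$ in $\mathcal{C}$, indexed by the countable ordinals. Let $F$ be its union. Every countable subset of $F$ lies in some $F_\alpha$; hence $F$ is complete, and $\gen(F/\FF_p) = \infty$.

Given $C$, apply Theorem~\ref{T:base change} to $F$ and $C$ over $\FF_p$, and let $E$ be the completed algebraic closure of the resulting compositum. By Corollary~\ref{C:closure}, $\trc(E/C) = \infty$, so the morphism $f: \Spa E \to \Spa C$ has $\dimtrg f = \infty$.

On the other hand, let $L$ be any extension of $C$, let $z$ be a point of $\Spa E \times_{\Spa C} \Spa L$, and let $N$ be the completed algebraic closure of its residue field. Then $N = \cl(L,F)$, so any two elements of $N$ lie in some $\cl(L,F_\alpha)$, and this field is generated over $L$ by one element. It follows that $\kappa_N/\kappa_L$ has transcendence degree at most $1$, so that $z$ has rank at most $2$. Thus every geometric fiber of $f$ has Krull dimension at most $1$.
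\end{example}

\end{document}
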